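\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\Mbar{\overline{\mathcal M}}
\def\symS{\mathbb S}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\EE{\mathbb E}
\def\cD{\mathcal D}
\def\cA{\mathcal A}
\def\cF{\mathcal F}
\def\cN{\mathcal N}
\def\cT{\mathcal T}
\def\sk{\mathsf k}
\def\a{\alpha}
\def\b{\beta}

\title{Log-concavity of the Betti numbers of $\Mbar_{0,n}/\symS_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi, Kiem and Lee conjectured that the even Betti numbers of $\Mbar_{0,n}/\symS_n$ and of $\Mbar_{0,n+1}/\symS_n$ are log-concave for every $n$. We prove this in all degrees for all $n\ge73$. The remaining values of $n$ lie in the range of their computer calculations, so the conjecture follows. The proof rests on a linear differential equation with constant coefficients that is hidden in their recursion.
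\end{abstract}

\maketitle

\section{Introduction}

Let $\Mbar_{0,n}$ be the moduli space of stable rational curves with $n$ marked points. Its quotient $\Mbar_{0,n}/\symS_n$ parametrizes curves with unordered markings. For $n=2g+2$ this is the coarse moduli space of stable hyperelliptic curves of genus $g$. Put
\[\fp_{n,k}=\dim H^{2k}(\Mbar_{0,n}/\symS_n),\qquad \fq_{n,k}=\dim H^{2k}(\Mbar_{0,n+1}/\symS_n).\]

\begin{conjecture}[Choi--Kiem--Lee \cite{CKL2}]\label{conj}
For all $n$ and $k$,
\begin{equation}\label{lc}
\fp_{n,k}^2\ge\fp_{n,k-1}\fp_{n,k+1}\quad\text{and}\quad\fq_{n,k}^2\ge\fq_{n,k-1}\fq_{n,k+1}.
\end{equation}
\end{conjecture}

\subsection{Earlier work}
For $\Mbar_{0,n}$ itself, Aluffi, Chen and Marcolli \cite{ACM} proved log-concavity in each fixed degree for large $n$. Choi and Kiem \cite{CK1} treated the central degrees for large $n$, and B\'erczi and Kiem \cite{BK} proved that the Poincar\'e polynomial is real-rooted. That route is closed for the quotients, whose Betti numbers are not even ultra-log-concave \cite[\S6]{CKL2}.

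Building on \cite{CKL1}, the paper \cite{CKL2} found a plethystic recursion for the quotients. It proved \eqref{lc} for fixed $k$ and $n\to\infty$, and checked it by computer for $n\le45$. The computations and log-concavity tests were extended to $n\le72$ in \cite{CKL3}, where our numbers are the values at $m=1$ of the characteristic polynomials. The survey \cite{CK2} lists the first inequality in \eqref{lc} as open.

\subsection{Main result}

\begin{theorem}\label{main}
The inequalities \eqref{lc} hold for all $n\ge73$ and all $k$.
\end{theorem}

\begin{corollary}\label{cor}
Conjecture \ref{conj} holds. In particular, the even Betti numbers of the moduli space of stable hyperelliptic curves are log-concave in every genus.
\end{corollary}

For $n\le72$ the corollary relies on the machine computations of \cite{CKL2,CKL3}, which we have not repeated. Theorem \ref{main} is independent of them. Its proof contains numerical bounds for explicit elementary expressions. These were evaluated by hand and have not been certified by machine. In each case we give the expression, the range of the parameters and the bound.

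\subsection{Method}
The recursion of \cite{CKL2} can be written as a fixed point equation $W=\Psi(W)$. Our starting observation is that $\Psi$ satisfies a second order linear differential equation with constant coefficients (Lemma \ref{ode}). This has two uses.

First, it gives Lagrange-type formulas for both series of Betti numbers (Theorem \ref{lagr}). In low degrees these place the Betti numbers within a few percent of a binomial sum whose log-concavity can be quantified.

Second, it gives an exact local form for the square-root singularity of the series. In high degrees we use this to show that the sequence becomes concave at $k$ after multiplication by a suitable geometric progression.

Treating the plethystic terms as known analytic coefficients goes back to P\'olya and Otter \cite{Ott}. For singularity analysis and the saddle point method, see \cite{FS}.

\subsection{The layout}
Section \ref{s2} contains the exact formulas. Section \ref{s3} treats $k\le14$. Section \ref{s4} describes the singularity, and Section \ref{s5} treats $k\ge15$. Cohomology has rational coefficients throughout.

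\section{The generating series}\label{s2}

\subsection{The recursion}
Let $\fq=1+q+\sum_{n\ge2}\fq_{n,k}q^nt^k$ and $\fp=1+q+q^2+\sum_{n\ge3}\fp_{n,k}q^nt^k$. Write $f^{[j]}$ for the series obtained by raising all variables in $f$ to the $j$-th power, and put $\operatorname{Exp}f=\exp\sum_jf^{[j]}/j=\sum_r\mathsf h_r\circ f$. By \cite[\S5]{CKL2}, there is a series $\fq^+$ with
\begin{gather}
\fq^+=q+\sum_{r\ge3}(t+\dots+t^{r-2})\,\mathsf h_r\circ\fq^+,\label{r1}\\
\operatorname{Exp}(\fq^+)=\fq,\qquad\operatorname{Exp}(t\fq^+)=t^2\fq+(1-t)(1+t+qt),\label{r2}\\
(1+t)\fp=(1+t+qt)\fq-\tfrac t2(\fq^2-\fq^{[2]}).\label{r3}
\end{gather}
We use the variables $\a=q$ and $\b=qt$, and set
\[e_1=\a+\b,\quad e_2=\a\b,\quad s=e_1+e_2,\quad A=\tfrac{\a}{1-\a},\quad B=\tfrac{\b}{1-\b},\quad u=AB.\]
Let $h_i=\sum_{0\le j\le i}\a^j\b^{i-j}$ and $\cD=\a\partial_\a+\b\partial_\b$. Inequalities between power series are coefficientwise. Define
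\[W=\fq^+/q-1,\quad V=\sum_{n\ge2}\fq_{n,k}\a^{n-k-1}\b^{k+1},\quad U=\sum_{n\ge3}\fp_{n,k}\a^{n-k-2}\b^{k+1}.\]
Then \eqref{r3} becomes
\begin{equation}\label{UV}
e_1U=V-\tfrac12V^2+\tfrac12V^{[2]}-e_2.
\end{equation}

Put $a_1(K,L)=[\a^L\b^K]V$ and $a_2(K,L)=[\a^L\b^K]U$. For $c\in\{1,2\}$ we have $K=k+1$ and $n=K+L+c-1$, and we must prove
\begin{equation}\label{goal}
a_c(K,L)^2\ge a_c(K-1,L+1)\,a_c(K+1,L-1).
\end{equation}
By Poincar\'e duality and hard Lefschetz, the sequences are symmetric and unimodal. So we may assume $2\le K\le L-2$.

\subsection{A differential equation}
Define polynomials $g_b(w)$ by
\[\sum_bg_b(w)x^b=\exp\Big(xw+\sum_{j\ge2}x^jW^{[j]}/j\Big)=:(1-x)H_x(w).\]
Put $E_b=g_b(0)$ and $E=\sum_bE_b$, and define
\begin{gather*}
\Psi(w)=e_2\sum_bg_b(w)\sum_{i\ge b-3}h_i=uEe^w-e_2\Gamma(w),\qquad G(w)=\Psi(w)-w,\\
\Gamma(w)=\sum_{b\ge4}(h_0+\dots+h_{b-4})g_b(w).
\end{gather*}
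Primes on these functions denote derivatives in $w$.

\begin{lemma}\label{ode}
We have $G(W)=0$, $V=\Psi'(W)$ and
\begin{gather}
G''=e_1G'-e_2G+s,\label{G}\\
\b H_\a=s+\a G'-e_2G,\qquad \a H_\b=s+\b G'-e_2G.\label{H}
\end{gather}
\end{lemma}

\begin{proof}
Since $\mathsf h_r\circ(1+W)=\sum_{b\le r}g_b(W)$, equation \eqref{r1} says that $W=\Psi(W)$. Summing geometric series gives
\[\Psi=\frac{\a\b}{\a-\b}\Big(\frac{H_\a-1-\a(1+w)}{\a^2}-\frac{H_\b-1-\b(1+w)}{\b^2}\Big).\]
As $H_x'=xH_x$, differentiation yields \eqref{G} and \eqref{H}. By \eqref{r2},
\begin{equation}\label{HV}
H_\a(W)=1+\a+\a V/\b,\qquad H_\b(W)=1+\b+\b V/\a.
\end{equation}
Comparing with \eqref{H} gives $V=1+G'(W)$.
\end{proof}

\subsection{Two exact formulas}
Let $\psi=\Psi(0)$, $\psi'=\Psi'(0)$ and
\[Z_c=\sum_{m\ge c}\frac{(m-c)!}{m!}[w^{m-c}]\Psi^m.\]

\begin{theorem}\label{lagr}
We have $V=sZ_1-e_2Z_2+R_1$ and $U=sZ_2-2e_2Z_3+R_2$, where $R_1=\psi'-e_1\psi$ and
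\[R_2=\psi\psi'-\tfrac12e_1\psi^2+\big(\psi'-\tfrac12\psi'^2+e_2(\psi-\tfrac12\psi^2)+\tfrac12V^{[2]}-e_2\big)/e_1.\]
\end{theorem}

\begin{proof}
Lagrange inversion gives $\int_0^Wf\,dw=-[w^{-1}]f\log(1-\Psi/w)$. Hence $\int_0^WG^{c-1}dw=(c-1)!\,Z_c$. By \eqref{G} we have $(\Psi'-e_1G)'=s-e_2G$, and integration gives the first formula. Again by \eqref{G},
\begin{align*}
\big(\Psi'-\tfrac12\Psi'^2+e_2(G-\tfrac12G^2)\big)'&=e_1\Psi'(1-\Psi'),\\
\Psi'(1-\Psi')&=sG-e_2G^2+\big(\tfrac12e_1G^2-G\Psi'\big)'.
\end{align*}
Integrate from $0$ to $W$ and use \eqref{UV}.
\end{proof}

Let $\kappa=\kappa_0+\kappa_1$, where
\[\kappa_0=\frac1{(1-\a)(1-\b)},\qquad\kappa_1=\sum_{j\ge2}h_{j-2}\big((\cD+1)W\big)^{[j]}.\]
Put $Y_1=\Psi'$ and $Y_2(w)=\Psi'(w)+e_2\kappa\int_0^wH_\a H_\b$. Thus $V=Y_1(W)$.

\begin{proposition}\label{point}
We have $(\cD+1)U=Y_2(W)+R_3$, where
\[e_1R_3=e_2\kappa H_\a(0)H_\b(0)-e_2+(\cD V)^{[2]}.\]
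\end{proposition}

\begin{proof}
By definition, $\a^{-1}\cD\log H_\a(W)-\b^{-1}\cD\log H_\b(W)=(\a-\b)\kappa$. By \eqref{HV}, this reads
\[(1-V)\cD V=e_2+e_1V+e_2\kappa H_\a(W)H_\b(W).\]
Now apply $\cD$ to \eqref{UV} and use $(H_\a H_\b)'=e_1H_\a H_\b$.
\end{proof}

\subsection{Majorants}
Let $C(x)=\frac12(1-\sqrt{1-4x})$. From $W\le u/(1-W)$ we get $V\le W\le C(u)$. For complex $\a,\b$ put $\bar u=u(|\a|^2,|\b|^2)$ and $\rho=|\a|+|\b|$. Every monomial of $W$ is divisible by $e_2$. Hence, if $\bar u<1/4$ and $j\ge2$,
\begin{equation}\label{maj}
\begin{aligned}
|W^{[j]}|&\le|e_2|^{j-2}C(\bar u),\qquad|W^{[2]}-u^{[2]}|\le C(\bar u)-\bar u,\\
|(\b\partial_\b W)^{[j]}|&\le|e_2|^{j-2}\,\bar uC'(\bar u)/(1-|\b|^2).
\end{aligned}
\end{equation}
Other derivatives are bounded in the same way. Also $|h_i|\le\rho^i$, so
\begin{equation}\label{majG}
|\Gamma^{(r)}(w)|\le\sum_i|E_i|\,\mathsf g^{(i+r)}(|w|),\qquad\mathsf g(x)=\sum_{b\ge4}(1+\dots+\rho^{b-4})\frac{x^b}{b!}.
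\end{equation}
For $\rho\le1.07$, upper bounds for $\mathsf g,\mathsf g',\dots,\mathsf g^{(5)}$ are
\[\begin{array}{c|cccccc}
x=1.05&0.081&0.343&1.18&3.12&6.2&9.5\\
x=1.3&0.212&0.76&2.18&5.0&9.1&13.4
\end{array}\]

\section{Low degrees}\label{s3}

In this section $n\ge73$, and we prove \eqref{goal} for $K\le15$.

\subsection{A binomial model}
Let $\gamma_m=m^{m-c}/m!$ and $\varrho_m=\gamma_{m+1}/\gamma_m=(1+1/m)^{m-c}$. For $\varpi\ge0$ put
\[M_\varpi(K,L)=\sum_{p\ge1}T_p(1+\varpi)^{K-p},\qquad T_p=\gamma_p\binom{K-1}{p-1}\binom{L-1}{p-1}.\]
The summands define a probability law for $j=K-p$, with expectation $\EE_\varpi$. This law decreases stochastically as $L$ grows.

\begin{lemma}\label{model}
For $3\le K\le15$ and $\varpi\le1/6$,
\begin{equation}\label{margin}
\frac{M_\varpi(K,L)^2}{M_\varpi(K-1,L+1)M_\varpi(K+1,L-1)}\ge\Big(\frac{K^2}{K^2-1}\Big)^{K-c}\frac{(L-K+1)(L-1)}{(L-K-1)L}.
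\end{equation}
\end{lemma}

\begin{proof}
Use the law attached to $(K+1,L)$. Put $d=L-K-1$ and $\phi(m)=(1+\varpi)m^2/\varrho_m$, with $\phi(0)=0$. Comparing consecutive summands gives
\[\EE\,j(j+d)=\EE\,\phi(K-j).\]
Write $\phi(K-j)=\phi(K)-\phi_1j+\phi_2(j)j(j-1)$, where $\phi_1=\phi(K)-\phi(K-1)$. Then
\[\phi(K)/\EE j=d+1+\phi_1+x,\qquad x=\EE[(1-\phi_2)j(j-1)]/\EE j.\]
Consequently
\[\frac{M_\varpi(K+1,L-1)}{M_\varpi(K,L)}=\frac{K\,\EE(j+d)}{(L-1)\EE j}=\frac{Kd}{(L-1)\phi(K)}\Big(d+1+\phi_1+x+\frac{\phi(K)}d\Big).\]
It suffices to show that the last bracket increases when $(K,L)$ is replaced by $(K-1,L+1)$.

The term $d$ increases by $2$. The terms $\phi_1$ and $\phi(K)/d$ decrease by at most $0.89$ and $0.45$. Next, $\EE j(j-1)/\EE j$ is the mean $\mu$ of $j$ at $(K,L)$. We have $\mu\le0.75$ for $K\le10$. For $11\le K\le15$ we have $\mu\le1.8$, and the replacement lowers $\mu$ by at most $20\%$. Finally $0\le\phi_2\le0.45$, and $\phi_2\ge0.3$ if $K\ge4$. Hence $x$ decreases by at most $0.55$.
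\end{proof}

\subsection{Comparison with the model}
Let $b$ be a binomial random variable with parameters $m-c$ and $1/m$. Put
\[\mu_m=m\,\EE(b-3)_+,\qquad\mu_m'=\mu_m+\mathbb P(b\ge2)+\mathbb P(b\ge3).\]
Set $Q(\mu)=\mu^2/2+\mu/3$, $z=1-\a$ and $\bar E=\exp\sum_{j\ge2}C(AB^{[j]}/j)/j$.

\begin{lemma}\label{sandwich}
Let $1\le c\le3$ and $m\ge2$. Modulo $\b^{17}$, the $m$-th term of $Z_c$ lies between $\gamma_mu^mS_m^-$ and $\gamma_mu^mS_m^+$, where
\begin{align*}
S_m^-&=1-\mu_mz+\tfrac m4\b^2A\,(1-z)(1+\tfrac z2)(1-\mu_m'z),\\
S_m^+&=\bar E^m-\mu_m(1-\b)z+Q(\mu_m)z^2\\
&\qquad-\tfrac m4\b^2A\big\{1-(1-\tfrac z2)(1-\mu_m'z+Q(\mu_m')z^2)\big\}.
\end{align*}
\end{lemma}

\begin{proof}
Throw $m-c$ balls independently and uniformly into $m$ boxes, and let $b_1,\dots,b_m$ be the occupation numbers. The $m$-th term of $Z_c$ is
\[\gamma_m\,\EE\prod_{v=1}^m\Big(A\sum_{i,r\ge0}E_i\,\b^{r+1}\a^{(b_v+i-3-r)_+}\Big).\]
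We use three elementary facts:
\begin{itemize}
\item $A\cdot A^{[j]}\le A^2/j$;
\item $\frac A2(1-z)(1+\frac z2)\le A^{[2]}\le\frac A2(1-\frac z2)$ after multiplication by $A^2$;
\item $1-Nz\le\a^N\le1-Nz+\binom N2z^2$ after multiplication by $A^3$.
\end{itemize}
Consider first the terms with all $i=0$. The exponent of $\a$ is at most $N=\sum_v(b_v-3)_+$, which has mean $\mu_m$. It is at least the same sum over the boxes with $r=0$, which accounts for the factor $1-\b$.

Next consider the terms in which one box carries the part $\frac12\b^2A^{[2]}$ of $E_2$ and the others have $i=0$. The corresponding sum $N$ has mean $\mu_m'$. In both cases $\EE\binom N2\le Q(\EE N)$, because occupation numbers are negatively associated \cite{JP}. This gives the displayed bounds when $r=0$ in every box that contributes to $N$.

Boxes with $r>0$ lower the exponent. In the second family this adds at most $\frac m4\b^3A\,\mu_m'z(1-\frac z2)$ to the upper bound, and we understand $S_m^+$ to include this term.

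All remaining terms are nonnegative. For the upper bound, omit their powers of $\a$ and replace $E$ by $\bar E$.
\end{proof}

Substitute these bounds in Theorem \ref{lagr}. Use $s=1+e_2(2-1/u)$, and use $zu=\a B$ once in the terms containing $\mu_m$. Collect terms by the power $A^p$, and note that
\[[\a^L]A^pz^i=\binom{L-1}{p-1}\prod_{r=1}^i\frac{p-r}{L-r}.\]
The terms with $p\ge3$ become $T_p(1+\epsilon^\pm_j)$ with explicit rational numbers $\epsilon_j^\pm$. We have $\epsilon_0^\pm=0$. As $L\to\infty$, both $\epsilon_1^\pm$ tend to
\[\varpi_K=\frac1{K-1}\Big(\frac{K-2}{4\varrho_{K-2}}-(1+\mu_K)\varrho_{K-1}+2-\frac c{K-1}\Big).\]
For $K=4,8,12,15,16$, the approximate values of $\varpi_K$ are
\[\begin{array}{c|ccccc}
c=1&0.074&0.029&0.024&0.023&0.023\\
c=2&0.167&0.075&0.055&0.048&0.046
\end{array}\]

Evaluation for $n\ge73$ gives
\begin{equation}\label{eps}
(1+\varpi_K)^j(1-d_j)\le1+\epsilon_j^-,\qquad1+\epsilon_j^+\le\big(1+\varpi_K+\tfrac{2-c}{250}\big)^j.
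\end{equation}
The upper bound holds for $4\le K\le16$, and the lower bound holds with
\[\begin{array}{c|cccc}
K&4,\dots,7&8,\dots,12&13,14&15\\\hline
d_j&0.06j^2&0.016j^2&0.01j^2&0.012j+0.007j(j-1)
\end{array}\]
For example, in the tightest case $(c,K,n)=(2,15,73)$, the numbers $\epsilon_1^-,\dots,\epsilon_5^-$ are about $0.038$, $0.058$, $0.063$, $0.056$, $0.042$.

It remains to account for $R_c$ and for the terms with $m=1$ or $p\le2$. Their $\b^K$-coefficients have poles of order at most $(K+1)/2$, against $K$ for the model. By the same majorants, their contribution relative to the model is at most $0.01$ for $4\le K\le7$, and at most $0.0005$ for $8\le K\le16$.

\begin{proposition}\label{low}
Inequality \eqref{goal} holds for $n\ge73$ and $K\le15$.
\end{proposition}

\begin{proof}
Let $5\le K\le15$ and $\varpi=\varpi_K$. By \eqref{eps}, passing from $M_\varpi$ to $a_c$ lowers the logarithm of the left side of \eqref{margin} by at most
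\[-2\log(1-\EE_\varpi d_j)+\sum_\pm\log\EE_\varpi\max\Big(1,\frac{1+\varpi_{K\pm1}+\frac{2-c}{250}}{1+\varpi}\Big)^j,\]
plus the remainders above. The last two expectations are taken at $(K\pm1,L\mp1)$. This loss decreases with $n$.

For $K\le7$ the loss is below $0.1$, while the logarithm of the right side of \eqref{margin} exceeds $0.1$. For $8\le K\le15$ the loss is below $0.078$ at $n=73$ and below $0.057$ at $n=90$. (For $(c,K,n)=(2,15,73)$ we have $\EE j<1.625$ and $\EE j(j-1)<2.3$.) The logarithm of the right side exceeds $0.078$ for $n\le90$, and exceeds $0.057$ for all $n$.

For $K\le4$ we also use the explicit values
\begin{gather*}
\fp_{n,1}=\lfloor\tfrac{n-2}2\rfloor,\qquad\fp_{n,2}=\lfloor\tfrac{n-2}2\rfloor\lfloor\tfrac{n-3}2\rfloor,\\
\fq_{n,1}=n-2,\qquad\fq_{n,2}=2n-7+\tfrac32\tbinom{n-4}2+\tfrac12\lfloor\tfrac{n-4}2\rfloor.
\end{gather*}
They settle $K=2$. They also give $a_c\le M_0$ for $K=2$ and $M_0\le a_c\le1.02M_0$ for $K=3$. So for $K=3,4$ the loss is again below $0.1$, where we take $\varpi=0$ for $K=3$.
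\end{proof}

\section{The singularity}\label{s4}

We now regard $\a,\b$ as complex numbers and put
\[\xi=1/\a-1,\qquad X=1/u,\qquad\tau=1-\log X.\]
Then $\b=\xi/(\xi+X)$, $e_1=1-(X-1)e_2$ and $s=1-(X-2)e_2$.

\subsection{The local form}
At $w_1=1-\tau$ we have
\[G(w_1)=\tau+E-1-e_2\Gamma(w_1),\qquad G'(w_1)=E-1-e_2\Gamma'(w_1).\]
In the regions considered below, $G'(w_1)$ is small. By \eqref{G} we may use $G'$ as a local coordinate and move it linearly to $0$. This gives a critical point $w_*$, analytic in $(\a,\b)$. Its critical value $G_*=G(w_*)$ satisfies
\begin{equation}\label{Gstar}
|G_*-G(w_1)|\le\frac{|G'(w_1)|^2}{2\big(|s-e_2G(w_1)|-1.1|G'(w_1)|\big)}.
\end{equation}
Put $s_*=s-e_2G_*$ and $\zeta=G_*/s_*$. Solving \eqref{G} gives the exact formula
\begin{equation}\label{local}
G(w_*+\delta)=s_*\big(\zeta+F(\delta)\big),\qquad F(\delta)=\sum_{i\ge0}\frac{h_i\delta^{i+2}}{(i+2)!}.
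\end{equation}
Differentiating $\Psi$ in $\b$ gives $\b\partial_\b G_*=(1+\lambda)/(1-\b)$, where
\begin{equation}\label{lam}
\lambda=e_2\Gamma'+(1-\b)\Big(s_*\sum_{j\ge2}h_{j-2}(\b\partial_\b W)^{[j]}-e_2(\Gamma+\dot\Gamma)\Big)\quad\text{at }w_*.
\end{equation}
Here $\dot\Gamma$ is obtained by applying $\b\partial_\b$ only to the $h_i$ in $\Gamma$.

\begin{lemma}\label{curve}
For $|\arg\xi|\le1.15$, the function $G_*$ has a unique zero $\tau_\circ(\xi)$ in $|\tau|<0.05$. It is analytic in $\xi$ and negative for real $\xi$. Let $\b_\circ(\xi)$ be the corresponding value of $\b$, and define at this point
\begin{align*}
\Phi_1&=-\log\big(\b_\circ(1+e/\xi)\big),\\
\Phi_2&=\tfrac12\log\big(s(1+\lambda)\big)+(c-1)\log(1+2e_2+s\kappa_1/\kappa_0)+(c-\tfrac12)\tau_\circ.
\end{align*}
Then $|\Phi_1|\le0.04$ and $|\Phi_2-0.135(c-1)|\le0.55$.
\end{lemma}

\begin{proof}
For $|\tau|\le0.05$, the number $1/e_2=1+X+\xi+X/\xi$ has real part at least $4.8$. Moreover $\bar u\le\min(0.069,\,0.54|e_2|)$ and $\rho\le1.07$.

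The leading part of $E-1$ is $u^{[2]}/2=e_2/(2X(1+s))$. It is within $0.015|e_2|$ of $0.092e_2$. The part of $\Gamma(w_1)$ not involving the $W^{[j]}$ is within $0.026$ of $7/120$. Bound the other terms by \eqref{maj} and \eqref{majG}. With \eqref{Gstar} we obtain
\[|G'(w_1)|\le0.13,\qquad|G_*-\tau|\le0.235|e_2|<0.05.\]
Rouch\'e's theorem gives the zero. Since $|(1-\b)e_2|\le0.163$, the bound on $\Phi_1$ follows.

The function $\frac12\log s+(c-1)(\log(1+2e_2)-0.135)$ has modulus at most $0.16$. By \eqref{maj} and \eqref{lam}, the terms $\kappa_1$, $\lambda$ and $\tau_\circ$ contribute at most $0.17$, $0.14$ and $0.08$ to $\Phi_2$.

Finally let $\xi>0$ and $\tau=0$. Then $e_2\le0.143$, $E-1\ge0.0919e_2$, $\Gamma(1)\le0.084$ and $|G'(1)|\le0.24e_2$. So $G_*>0$ at $\tau=0$, and hence $\tau_\circ<0$.
\end{proof}

\subsection{Analytic continuation}
For the rest of this section let
\[\xi=\xi_0e^{i\theta},\qquad0<\xi_0\le1.75,\qquad|\theta|\le0.9,\qquad a=1/(1+\xi_0).\]
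On the disc $|\b|\le1-a$ we have $|u|\le1$, $|e_2|\le0.278$, $\bar u\le0.151$ and $\rho\le1.07$. Let $\cT$ be the part of this disc where $\operatorname{Re}\tau\ge-0.13$ and $|\operatorname{Im}\tau|\le0.41$. It contains the radial slit from $\b_\circ$ to the boundary, and at most $13.1\%$ of the boundary circle.

\begin{lemma}\label{cont}
The function $W$ continues analytically to the slit disc. Outside $\cT$ we have $|W|<1.3$, and on $\cT$ we have $|W-w_*|<2.5$. On the two sides of the slit, $W-w_*$ takes the two roots $\delta_\pm$ of $F(\delta)=-\zeta$ in $|\delta|<2.5$.
\end{lemma}

\begin{proof}
A zero $w$ of $G$ satisfies
\[\tau=1+\log w-w-\log E+\log(1+e_2\Gamma/w).\]
For $|w|=1.3$, the last two terms have total modulus at most $0.26$. This forces $|\operatorname{Im}\tau|<0.41$. If also $\operatorname{Re}\tau\le0$, they have modulus at most $0.09$, which forces $\operatorname{Re}\tau>-0.13$. So on the closure of the complement of $\cT$, the function $G$ has exactly one zero in $|w|<1.3$, as it does at $\b=0$. This zero is $W$.

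On $\cT$ we have $|G_*-\tau|\le0.17$, and on its left edge $|G_*-\tau|<0.13$. Hence $\b_\circ$ is the only zero of $\zeta$ in $\cT$. The same bounds show that at each point of $\cT$,
\[|\zeta|\le0.92,\qquad\text{or}\qquad|\zeta|\le1.35\ \text{ and }\ |\arg(e_1^2\zeta)|\le1.65.\]

Let $(U_1,U_2)$ be uniform on the standard triangle. Then
\[F(\delta)=\tfrac12\delta^2\,\EE e^{\delta(\a U_1+\b U_2)}=\tfrac12\delta^2e^{e_1\delta/3}\tilde p(\delta).\]
By Minkowski's inequality, $\tilde p-1$ is majorized by $S(\rho\delta)$, where
\[S(y)=\sum_{i\ge2}\EE|U_1-\tfrac13|^i\,\frac{y^i}{i!},\qquad S(2.5)<0.239,\quad S(2.675)<0.28.\]
Thus $|F|>0.92$ on the circle $|\delta|=2.5$. If $\operatorname{Re}(e_1\delta)\ge-1.52$ there, then $|F|>1.35$. Otherwise $|\arg(-e_1^2F)|>1.65$. So $F+\zeta$ never vanishes on this circle. It has exactly two zeros inside, as it does when $\zeta=0$. They coincide only when $\zeta=0$, since $F'=(e^{\a\delta}-e^{\b\delta})/(\a-\b)$.

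At $\tau=-0.13$, the first argument with $|w|=1$ gives $|W|<1$, while $|w_*|<1.4$. So $W-w_*$ is one of the two roots there. By continuity this holds along the inner boundary of $\cT$. The lemma follows by continuing this root.
\end{proof}

By \eqref{H} and \eqref{local}, $e_2H_\a H_\b=s_*^2e^{e_1\delta}$ on $\cT$. Lemma \ref{cont} therefore gives
\begin{equation}\label{crude}
|Y_c(W)|\le\begin{cases}1.6+3.1(c-1)|\kappa|&\text{outside }\cT,\\8+19(c-1)|\kappa|&\text{on }\cT\cap\{\operatorname{Re}\tau\ge0.45\}.\end{cases}
\end{equation}
These two cases cover the boundary circle.

\subsection{The jump}
Let $J(\sigma)$ be the jump of $Y_c(W)$ across the slit at $\b=\b_\circ e^\sigma$. Put
\[\cA(\xi)=\sqrt{s(1+\lambda)/(1-\b)}\;(1+\kappa s)^{c-1}\quad\text{at }\b_\circ.\]
We divide the range of $\xi_0$ into six consecutive intervals, listed by their right endpoints. The first three rows below are upper bounds at $\b_\circ$.
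\begin{equation}\label{tab1}
\begin{array}{c|cccccc}
\xi_0\le&0.25&0.375&0.5&0.7&1.1&1.75\\\hline
|\b|&0.091&0.132&0.171&0.23&0.33&0.45\\
|e_2|&0.078&0.105&0.125&0.149&0.173&0.181\\
\bar u&0.023&0.030&0.035&0.041&0.047&0.049\\\hline
\sigma_0&0.68&0.63&0.58&0.52&0.41&0.34\\
c_1&1.0&1.25&1.45&1.85&2.5&3.5\\
c_2&3.3&3.6&4.1&4.6&6.0&7.0
\end{array}
\end{equation}

\begin{lemma}\label{jump}
For $0<\sigma\le\sigma_0$,
\[\Big|\frac{J(\sigma)}{2i\cA\sqrt{2\sigma}}-1\Big|\le c_1\sigma e^{c_2\sigma}.\]
\end{lemma}

\begin{proof}
Let $I(\delta)=\int_0^\delta F$ and $x=i\sqrt{2\zeta}$. By \eqref{local}, the two values of $V$ are
\[V_\pm=1+s_*\big(\delta_\pm-e_1\zeta-e_2I(\delta_\pm)\big).\]
By \eqref{H}, $e_2H_\a H_\b=s^2+e_1s(V-1)+e_2(V-1)^2$ at a root. Hence the quotient in the lemma equals $f_1f_2f_3f_4^{c-1}$, where
\begin{gather*}
f_1=\frac{[\delta-e_2I(\delta)]_{\delta_-}^{\delta_+}}{2x},\qquad f_2^2=\frac{s_*}{s_*|_{0}},\qquad f_3^2=\frac{G_*}{\sigma\,\partial_\sigma G_*|_{0}},\\
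f_4=\frac{1+\kappa s+e_2\kappa(V_++V_--2)/e_1}{(1+\kappa s)|_{0}}.
\end{gather*}
Here $|_0$ means evaluation at $\sigma=0$. The sign is fixed at $\theta=0$, where $W$ increases towards $w_*$, and then by continuity.

Integrating $\partial_\sigma G_*=(1+\lambda)/(1-\b)$ shows that $|\zeta|\le0.9$ for $\sigma\le\sigma_0$. The series $\rho\delta(x)$ is majorized by the solution $y$ of
\[y=\rho x\,e^{y/6}(1-S(y))^{-1/2},\]
which is at most $2.5$ in this range. Comparing it with its Taylor polynomials gives
\begin{gather*}
|\delta_\pm|\le|x|(1+0.18|x|+0.28|x|^2),\\
\Big|\frac{\delta_+-\delta_-}{2x}-1\Big|\le0.13|\zeta|+0.38|\zeta|^2,\qquad\Big|\frac{\delta_++\delta_-}2-\frac{e_1\zeta}3\Big|\le0.63|\zeta|^2.
\end{gather*}
These bound $f_1$ and $V_++V_--2$. For the other factors use
\[\partial_\sigma s_*=\b-e_2\Big(G_*+\frac{\b+\lambda}{1-\b}\Big),\qquad1+\kappa s=\kappa_0\Big(1+2e_2+\frac{s\kappa_1}{\kappa_0}\Big).\]
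Both $\b$ and $e_2$ are proportional to $e^\sigma$. The derivatives of $\lambda$ and $\kappa_1$ are bounded by differentiating \eqref{lam} and the majorants \eqref{maj}, \eqref{majG}.

Inserting the first three rows of \eqref{tab1} gives the last two. For example, in the second column the logarithmic derivatives of $f_1,\dots,f_4$ at $0$ are at most $0.23$, $0.09$, $0.17$, $0.65$. In the last column they are at most $0.44$, $0.36$, $0.55$, $2.05$.
\end{proof}

\section{High degrees}\label{s5}

Let $n\ge73$ and $16\le K\le L-2$. For a number $t_0>0$ chosen below, put
\[\sk=2-t_0\a/\b-\b/(t_0\a).\]
Let $\ell$ be the coefficient of $\a^L\b^K$ in $\sk V$ if $c=1$, and in $\sk(\cD+1)U$ if $c=2$. Up to a positive factor,
\[\ell=2a_c(K,L)-t_0\,a_c(K+1,L-1)-t_0^{-1}a_c(K-1,L+1).\]
By the arithmetic-geometric mean inequality, $\ell>0$ implies \eqref{goal}.

\subsection{The contour}
Put $K'=K+c-\frac12$, $L'=L+c-2$ and $\Phi=K'\Phi_1+\Phi_2$.

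Suppose $f$ is analytic on the sector $|\arg\xi|<1.15$, real on the real axis, and within $M$ of a real constant. Map the sector onto the unit disc by $\tanh(\pi\log(\xi/\xi_0)/4.6)$, and apply the Schwarz--Pick lemma to the even and odd parts of $f$. With $\dot f=\xi_0f'(\xi_0)$, we get $|\dot f|\le0.683M$ and, for $|\theta|\le0.9$,
\begin{equation}\label{SP}
\begin{aligned}
|\operatorname{Re}f(\xi_0e^{i\theta})-f(\xi_0)|&\le0.66M\theta^2,\\
|\operatorname{Im}f(\xi_0e^{i\theta})-\dot f\theta|&\le0.645M|\theta|^3.
\end{aligned}
\end{equation}
By Lemma \ref{curve}, this applies to $\Phi$ with $M=0.04K'+0.55$.

With $a=1/(1+\xi_0)$ and $b=\xi_0/(\xi_0+e)$, set
\begin{gather*}
v=L'a(1-a)+K'b(1-b),\qquad\chi=2-a-b-\dot\Phi_1,\\
v_3=L'a(1-a)(2a-1)+K'b(1-b)(1-2b).
\end{gather*}
Choose $\xi_0\in(0,1.75)$ so that
\begin{equation}\label{saddle}
L'(1-a)-K'(1-b)+\tfrac32+\dot\Phi=0.8\,v_3/v.
\end{equation}
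This is possible because the left side is the smaller near $0$ and the larger at $1.75$. Take
\[t_0=\frac{\b_\circ(\xi_0)}a\Big(\frac{K+1}{K-1}\Big)^{3/4}.\]

From \eqref{saddle}, $K'+L'=n+c-\frac32$ and $n\ge73$, we get $v\ge11.4$ and $M\le0.12v$. We also get the first two rows of the following table, on the intervals of \eqref{tab1}. The last two rows are explained in \S\ref{ssmain}.
\begin{equation}\label{tab2}
\begin{array}{c|cccccc}
\xi_0\le&0.25&0.375&0.5&0.7&1.1&1.75\\\hline
K\ge&16&16&17&20&24&30\\
K\chi^2/v\ge&0.85&1.33&1.57&1.78&2.08&2.55\\\hline
\eta_1\le&0.173&0.229&0.263&0.275&0.331&0.351\\
\eta_2\le&0.197&0.149&0.133&0.101&0.083&0.056
\end{array}
\end{equation}

We extract the coefficient of $\a^L$ along the following loop in the unit disc. It consists of the arc $\xi=\xi_0e^{i\theta}$, $|\theta|\le1.15$, closed up by an arc of a circle $|\a|=\mathrm{const}$. Call the part $|\theta|\le0.9$ the \emph{central arc}. On the central arc we extract the coefficient of $\b^K$ along the boundary of the slit disc of Lemma \ref{cont}.

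Define
\begin{align*}
\cF(\theta)&=\frac\xi{1+\xi}\,\frac{\a^{-L}\b_\circ^{-K}\cA}{\sqrt{2\pi K^3}}=\frac{e^{1/2-c}}{\sqrt{2\pi K^3}}\,(1+\xi)^{L'}(1+e/\xi)^{K'}\xi^{3/2}e^\Phi,\\
\cN&=\cF(0)\,\chi^2/\sqrt{2\pi v^3}.
\end{align*}
All contributions to $\ell$ will be measured in units of $\cN$.

\subsection{The main term}\label{ssmain}
Let $\ell_0$ be the contribution of the central arc and the slit, with $J(\sigma)$ replaced by $2i\cA\sqrt{2\sigma}$ for all $\sigma>\sigma_0$.

\begin{lemma}\label{mainterm}
We have $\ell_0\ge0.26\,\cN$.
\end{lemma}

\begin{proof}
For $0<p<1$ and $y=1-\cos\theta$,
\begin{gather*}
\cos(\theta/2)^{4p(1-p)}\le|1-p+pe^{i\theta}|\le e^{-p(1-p)y},\\
\frac d{d\theta}\arg(1-p+pe^{i\theta})=p-\frac{p(1-p)(1-2p)y}{1-2p(1-p)y}.
\end{gather*}
Apply these to $1+\xi$ and $1+e/\xi$. With \eqref{SP} and \eqref{saddle} they give
\begin{equation}\label{F}
\begin{gathered}
e^{-0.597v\theta^2}\le|\cF(\theta)/\cF(0)|\le e^{-0.388v\theta^2},\\
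|\arg\cF|\le|0.8\theta-v(\theta-\sin\theta)|+0.092v|\theta|^3.
\end{gathered}
\end{equation}

Let $T=\a\b_\circ(\xi_0)/(a\b_\circ(\xi))$ and $\sk_\theta=2-T-T^{-1}$. We have
\[\frac{d\log T}{d\log\xi}=-1-\frac{e-1}{1+e+\xi+e/\xi}+\xi\Phi_1'.\]
By \eqref{SP}, $\log T=-i\chi\theta(1+o)$ with $|o|\le0.09|\theta|$ and $\operatorname{Re}o\ge-0.06\theta^2$. We obtain
\begin{equation}\label{k}
e^{-0.3\theta^2}\le|\sk_\theta|/(\chi\theta)^2\le1.17,\qquad|\arg\sk_\theta|\le0.18|\theta|.
\end{equation}

Average $\sk$ along the slit against the probability density proportional to $\sigma^{1/2}e^{-K\sigma}$. By the choice of $t_0$, the result is
\[2-(1-K^{-2})^{-3/4}(T+T^{-1}).\]
To bound the error from Lemma \ref{jump}, use $|2-2\cosh(x+iy)|=2\cosh x-2\cos y$ and the moments of the Gamma distribution. With $r=K/(K-c_2)$ and $\eta_0=\frac32c_1r^{5/2}/K$, set
\[\eta_1=1.03\eta_0,\qquad\eta_2=\frac v{K^2\chi^2}\Big(1.51+1.04\eta_0\big((\tfrac52r-\tfrac32)^2+\tfrac52r^2\big)\Big).\]
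These satisfy the bounds in \eqref{tab2}. Up to the factor $(1-K^{-2})^{-3/4}>1$, we find
\[\ell_0\ge\frac1{2\pi}\int_{-0.9}^{0.9}|\cF|\Big\{|\sk_\theta|\big(\cos\min(\omega,\pi)-\eta_1\big)-\eta_2\frac{\chi^2}v\Big\}d\theta,\]
where $\omega=|0.8\theta-v(\theta-\sin\theta)|+0.092v|\theta|^3+0.18|\theta|$.

First insert the lower bounds from \eqref{F} and \eqref{k}. Use $\cos\omega\ge1-\omega^2/2$ and extend the integral to the real line, which adds a negative amount. Under the density proportional to $\theta^2e^{-(0.597v+0.3)\theta^2}$, the three terms of $\omega$ have $L^2$-norms of about $0.205$, $0.2$ and $0.083$ at $v=11.4$. These norms decrease with $v$. The result is at least
\[\big(0.718(0.88-\eta_1)-0.92\eta_2\big)\cN.\]

Where the integrand is negative, the upper bounds must be used instead. In the variable $\theta\sqrt v$, this correction is a one-variable integral depending only on $v$, $\eta_1$ and $\eta_2$. It is at most $0.055\,\cN$, and is largest near $v=22$. In each column of \eqref{tab2}, more than $0.26\,\cN$ remains.
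\end{proof}

\subsection{The error terms}
Since $\tau_\circ(\xi_0)<0$, and $\lambda\ge0$ for real $\xi$,
\begin{equation}\label{norm}
\b_\circ(\xi_0)^{-K}\cA(\xi_0)\ge b^{-K}\cA_0,\qquad\cA_0=0.93\Big(\frac{1+2ab}{(1-a)(1-b)}\Big)^{c-1}.
\end{equation}

\begin{lemma}\label{errors}
We have $|\ell-\ell_0|\le0.25\,\cN$.
\end{lemma}

\begin{proof}
\emph{The end of the slit.} For $\sigma>\sigma_0$, \eqref{crude} gives
\[|Y_c(W)|\le37\cA_0|a(1+\xi)|^{c-1}.\]
Integrate against $|\sk|e^{-K\sigma}$ and use the upper bound in \eqref{F}. Since $K\sigma_0\ge9.8$, this part and the corresponding part of $\ell_0$ together contribute at most $0.04\,\cN$.

\emph{The circle $|\b|=1-a$.} The mean of $|\sk|$ on this circle is $y+1/y$, where $y=|t_0\a/\b|$. On $\cT$ we have $|\sk|\le y+1/y$. By \eqref{crude} and \eqref{maj}, the mean of $|\sk Y_c(W)|$ is at most $25\cA_0|a(1+\xi)|^{c-1}$. Integrating over the central arc and using \eqref{norm}, we get at most
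\[25\Big(\frac{1+\xi_0}{e+\xi_0}\Big)^K\sqrt{2\pi K^3}\,\frac v{\chi^2}\sqrt{\frac v{0.934\,L'a(1-a)}}\;\cN.\]
By \eqref{tab2}, this is at most $0.13\,\cN$ in every column.

\emph{The rest of the loop.} Define $r(\a)$ by $u(|\a|^2,r^2)=1/5$. For a power series $f$ in $\b$, let $f^\sharp$ be the series with the absolute values of its coefficients. For $|w|=1$ put
\begin{gather*}
\Theta=1+Ae^w/w,\qquad P=A(E-1)e^w/w-\a(1-\b)\Gamma/w,\\
N=(1-\b)\big(Y_c(w)-Y_c(1)\big)(1-w+\Psi-\Psi').
\end{gather*}
Since $(1-\b)(w-\Psi)=w(1-\b(\Theta+P))$, the residue theorem gives
\[Y_c(W)=Y_c(1)+\frac1{2\pi i}\oint\frac N{1-\b(\Theta+P)}\,\frac{dw}w.\]
Let $\Theta_1=1/(t_0\a)$. Modulo the denominator,
\[\sk\equiv-\b(\Theta+P-\Theta_1)^2/\Theta_1.\]
Let $\Theta_+$ be the least number $\ge1/r$ with $\Theta_+\ge|\Theta|+P^\sharp(1/\Theta_+)$. By induction, the $i$-th coefficient of $1/(1-\b(\Theta+P))$ is at most $\Theta_+^i$ in modulus. So the polar part contributes to the coefficient of $\b^K$ at most the mean over $w$ of
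\begin{equation}\label{tail}
N^\sharp\,\big(|\Theta-\Theta_1|+P^\sharp\big)^2\,\Theta_+^{K-1}/|\Theta_1|.
\end{equation}
The majorants are evaluated at $\b=1/\Theta_+$, and
\[N^\sharp\le e|A|\b E^\sharp\big(1+(c-1)\kappa^\sharp e^{|\a|+\b-1}\big)\,|w-1|\,\big(|w-1|+(\Psi-\Psi')^\sharp\big).\]

Multiply \eqref{tail} by $|\a|^{-L}$ and integrate over the non-central part of the loop. The integrand is largest at $|\theta|=0.9$. There $P^\sharp/|\Theta|\le0.04$ at $w=1$, while $|\a|^{-L}|\Theta|^K$ has dropped by a factor of order $e^{-0.378v}$. As $v\ge0.45K$, the bound decays exponentially in $K$.

The worst case is $K=16$, $n=73$, $\xi_0\approx0.3$. There the two ends together have density below $0.5\,\cN$ in $\theta$, and this density decays at logarithmic rate at least $8$ along the arc. The total is at most $0.07\,\cN$.

The terms $Y_c(1)$ and the non-polar part are analytic in $|\b|\le r$. The same is true of $R_3$, on the whole loop. For $R_3$ we use that, if $e_1$ divides $f$, then
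\[|[\b^K]f/e_1|\le f^\sharp(r)\,r^{-K}/\max(|\a|,r).\]
By Cauchy's inequality and \eqref{maj}, these terms contribute less than $0.01\,\cN$. As $r$ is at least of order $\sqrt{\xi_0}$, this is uniform as $\xi_0\to0$.

The four bounds add up to $0.25\,\cN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $2\le K\le L-2$. For $K\le15$, apply Proposition \ref{low}. For $K\ge16$, Lemmas \ref{mainterm} and \ref{errors} give $\ell>0$, and hence \eqref{goal}.
\end{proof}

\end{document}
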